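# Pilot and Underlay Contamination Are Fundamental: The Capacity of Large Massive MIMO Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a multi-cell massive MIMO uplink with i.i.d. Rayleigh fading, the spectral efficiency of standard pilot-based receivers stays bounded as the number of base station (BS) antennas grows. The causes are pilot contamination and, when device-to-device (D2D) links share the band, underlay contamination. This paper shows that no coding scheme removes the limit. We consider a large network with power-law path loss, $M$ antennas per BS, $K$ users per cell and coherence blocks of $T$ symbols. The codes are arbitrary and may be designed jointly from all the large-scale gains. We prove that the sum capacity per cell is within constant factors of $K\log(1+\min\{M,T\}/K)$. The constants depend only on the propagation law. With unlimited antennas and power, the capacity per user is therefore of order $\log(1+T/K)$, and pilot reuse with maximum ratio combining attains this order.

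## I. Introduction

### A. Background

A massive MIMO BS separates its users with a large antenna array and learns their channels from pilots. A coherence block of $T$ symbols holds at most $T$ orthogonal pilots, so a large network must reuse them. Marzetta [1] showed that, under i.i.d. Rayleigh fading, the resulting pilot contamination keeps the spectral efficiency of maximum ratio combining (MRC) bounded as $M\to\infty$. Lin, Heath and Andrews [2] found that cochannel D2D transmitters add a second limiting effect, which they called underlay contamination.

Both findings concern a particular way of signaling and receiving. A designer could instead estimate channels blindly, decode interferers, schedule users across cells, or align interference. Whether contamination limits the *capacity* is thus a separate question. The known remedies change some part of the problem. Blind decontamination [3] lets the coherence block grow with $M$. Pilot contamination precoding [4] requires cooperation among BSs. Björnson, Hoydis and Sanguinetti [5] obtain unbounded spectral efficiency for finitely many users whose spatial covariance matrices are asymptotically linearly independent, which excludes i.i.d. fading.

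Existing converses do not settle the question. Results on noncoherent capacity such as [6], [7] treat an isolated link or cell, whose capacity is unbounded in $M$. Lozano, Heath and Andrews [8] showed that large networks saturate in the transmit power when the input is a scaled version of a fixed distribution. The closest converse is due to Villacrés, Koch and Vazquez-Vilar [9]. They allow any input distribution, provided that all cells use the same one, and obtain a bound that is independent of the power but grows roughly linearly in $M$. A common distribution also rules out frequency planning and interference alignment.

Alignment is a real obstacle here. As $M\to\infty$, BS $b$ learns the matrix $\sum_j\beta_{bj}\mathbf x_j\mathbf x_j^*$ exactly, where $\mathbf x_j$ is the block sent by user $j$ and $\beta_{bj}$ is its large-scale gain. The network becomes a noiseless interference channel with constant real gains known to the designer. In a finite channel of this type, alignment gives every user half of its degrees of freedom for almost all gains [10].

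### B. Contributions and Outcomes

*1) A capacity law for all codes.* We determine the sum capacity per cell of a large network, up to constant factors, as
$$K\log\Big(1+\frac{\min\{M,T\}}{K}\Big).$$
The law holds for all $K$, $M$ and $T\ge2$, at every power above the noise level. It includes the regime of fixed $K/M$ that [2] left for future work. To our knowledge, the upper bound is the first for arbitrary codes that does not grow with $M$.

*2) Contamination is fundamental.* With unlimited antennas, the capacity per user is of order $\log(1+T/K)$, and no number of users gives a cell more than order $T$. The scheme of [1], with a suitable pilot reuse factor, is order optimal. With a D2D underlay, we obtain the orders of both the cellular and the D2D capacities.

*3) A converse that exploits rank.* The matrix learned by a BS has $T^2$ real dimensions, but a user controls only $2T$ of them. A bound based on the received dimension would give order $T$ per user. To obtain $\log T$, we show that the interference conceals a Gaussian noise adapted to the code, and then count the signals that can be resolved in that noise.

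## II. Mathematical Models

### A. Network Model

The cells are indexed by $b\in\{1,\dots,L\}^2$, and $D(b,c)=1+\|b-c\|_\infty$. Cell $c$ has one BS with $M$ antennas and a finite set $\mathcal K_c$ of single-antenna user equipments (UEs). We write $\langle f\rangle=L^{-2}\sum_bf(b)$ for an average over cells, and let $K=\langle|\mathcal K_b|\rangle>0$. The large-scale gains are arbitrary numbers satisfying
$$\kappa^{-1}D(b,c)^{-\alpha}\le\beta_{bj}\le\kappa D(b,c)^{-\alpha},\qquad j\in\mathcal K_c,\tag{1}$$
where $\alpha>2$ and $\kappa\ge1$. This covers square and hexagonal layouts with bounded path loss, bounded shadowing and any placement of the UEs.

Logarithms are natural. Constants implied by $O(\cdot)$ and $\Theta(\cdot)$ depend only on the path loss exponent and $\kappa$, unless stated otherwise.

### B. Baseband Channel Model

In coherence block $t$, UE $j$ sends $\mathbf x_j[t]\in\mathbb C^T$, and BS $b$ receives the $M\times T$ matrix
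$$\mathbf Y_b[t]=\sum_j\sqrt{\beta_{bj}}\,\mathbf h_{bj}[t]\,\mathbf x_j[t]^{\mathsf T}+\mathbf Z_b[t].\tag{2}$$
All entries of the fading vectors and noise matrices are i.i.d. $\mathcal{CN}(0,1)$. No node knows the fading in advance. Every node knows all the gains $\beta_{bj}$ and all the codebooks.

### C. Codes and Capacity

Each UE maps an independent uniform message to a codeword of $n$ blocks. The only constraint is on the average power per cell:
$$\sum_j\sum_{t=1}^n\mathbb E\|\mathbf x_j[t]\|^2\le L^2nTP,\qquad P\ge1.$$
BS $b$ decodes the messages of $\mathcal K_b$ from its own received signal. There is no feedback. The capacity $C_L$ is the supremum of the sum rate per cell, in nats per symbol, that is achievable with vanishing error probability as $n\to\infty$.

Pilots, power control, scheduling, frequency reuse, interference decoding and alignment are all special cases of this model.

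## III. Spectral Efficiency with Arbitrary Codes

### A. Cellular Spectral Efficiency

Our main result is the following converse.

**Proposition 1.** *If $L\ge((K+1)MTP)^8$, then*
$$C_L=O\Big(K\log\Big(1+\frac{\min\{M,T\}}K\Big)\Big).\tag{3}$$

*Proof.* See Section IV and Appendix A. ∎

The matching lower bound follows from standard massive MIMO analysis [11].

**Proposition 2.** *Let $T\ge2$ and let $K$ be a positive integer. Pilot reuse with MRC simultaneously gives every cell that has at least $K$ UEs a sum rate of at least $c_1K\log(1+\min\{M,T\}/K)$, where $c_1>0$ depends only on $\alpha$ and $\kappa$.*

*Proof.* See Appendix B. ∎

**Corollary 1.** *With $K$ UEs in every cell, $T\ge2$ and $L\ge((K+1)MTP)^8$,*
$$C_L=\Theta\Big(K\log\Big(1+\frac{\min\{M,T\}}K\Big)\Big).$$

**Remark 1.** Antennas beyond $M=T$ and power beyond $P=1$ improve the capacity of a large network by at most a constant factor. Maximizing over $K$ gives $\Theta(\min\{M,T\})$ per cell, and $K=\min\{M,T\}$ attains this order.

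**Remark 2.** Some lower bound on $L$ is necessary. If $L$ is fixed, activating one cell at a time gives a rate that is unbounded in $M$ [7]. We have not optimized the exponent $8$ or the constant in (3), which is very large. The result identifies the scaling law and is not a numerical design rule.

### B. Spectral Efficiency with a D2D Underlay

Now add D2D pairs with $N$-antenna receivers, fading as in (2). Assign the pairs to the squares of a grid of their own. Assume that the gain from any D2D transmitter in square $c$ to any D2D receiver in square $b$ satisfies (1), possibly with a different exponent. The gains between the two tiers are arbitrary, and each tier has its own power constraint as in Section II-C.

Suppose that the number of pairs per square has empirical second moment at most $\zeta$, and that at least a fraction $1/\zeta$ of the squares is occupied. For Poisson pairs with mean one per square, this holds with $\zeta=3$ almost surely in all large grids.

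**Corollary 2.** *Let $T\ge2$, let every cell have $K$ UEs, and let both grids be sufficiently large. For any joint design of the two tiers, the cellular sum rate per cell is $O(K\log(1+\min\{M,T\}/K))$ and the D2D sum rate per square is $O(\log(1+\min\{N,T\}))$. Both orders are achievable simultaneously. Here the constants may also depend on $\zeta$.*

*Proof.* Revealing the messages and channels of a set of transmitters lets a receiver subtract their signals. Removing the D2D tier in this way gives the cellular bound.

For the D2D bound, keep only the $i$th pair in each square that has one, and let $\phi_i$ be the fraction of such squares. Apply Proposition 1 with $K=\phi_i$ and $M=N$, and sum over $i$. With $m=\min\{N,T\}$, the result is at most a constant times
$$\sum_i\phi_i\log(1+m/\phi_i)\le\sum_i\big(\phi_i\log(1+m)+i\phi_i+e^{-i}\big)\le\zeta\log(1+m)+\zeta+1.$$
For achievability, give alternate blocks to the two tiers and apply Proposition 2 to each. ∎

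## IV. A Converse for Additive Networks

### A. Additive Network Model

Proposition 1 follows from two applications of one bound. Let $L$ be a power of two. Give each UE $j$ a random vector $S_j\in\mathbb R^d$ and side information $H_j$. The pairs $(S_j,H_j)$ are independent, and $S_j$ takes finitely many values given $H_j$. For some $a\ge1$, let the gains satisfy
$$\kappa^{-1}D(b,c)^{-a}\le g_{bj}\le\kappa D(b,c)^{-a},\qquad j\in\mathcal K_c.$$
The desired signal and the interference at BS $b$ are
$$V_b=\sum_{j\in\mathcal K_b}g_{bj}S_j,\qquad W_b=\sum_{j\notin\mathcal K_b}g_{bj}S_j.$$
From now on, $Z$ is an independent standard Gaussian vector in $\mathbb R^d$.

**Proposition 3.** *Assume that*

1. *$\sum_j\mathbb E\|S_j\|_1\le dL^{2+1/8}$;*
2. *given the side information of $\mathcal K_b$, $V_b$ lies in the image of a polynomial map $\mathbb R^{p_b}\to\mathbb R^d$ of degree at most two.*

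*Then, with $p=\langle p_b\rangle$ and $H=(H_j)_j$,*
$$\big\langle I(V_b;V_b+W_b+Z\mid H)\big\rangle=O\big(p\log(1+d/p)\big).$$

The constant does not depend on $d$, so the bound applies directly to whole codewords. The proof adds an artificial noise at each BS. We show that this noise costs little in the presence of $W_b$, and that it limits the information carried by $V_b$.

### B. Artificial Noise

For independent random vectors $V$ and $W$, each with its own side information, define
$$\iota(V,W)=I(V;V+W\mid\text{all side information}).$$
We think of $\iota(V,W)$ as the cost of adding $V$ to $W$. The next lemma collects familiar rules of the entropic sumset calculus [12], together with two Gaussian bounds.

**Lemma 1.** *For independent $V,V',W,W'$:*

- *(a) $\iota(V,W+W')\le\iota(V,W)$.*
- *(b) $\iota(V+V',W)=\iota(V,W)+\iota(V',W+V)$. Hence $\iota(V,W)\le\iota(V+V',W)\le\iota(V,W)+\iota(V',W)$.*
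- *(c) $\iota(V,W)\le\iota(W',W)+\iota(V,W+W')$.*
- *(d) $\iota(V+V',W+W')\le\iota(V,W)+\iota(V',W')$, even if $V$ and $V'$ are dependent and share their side information.*
- *(e) $\iota(V,Z)\le\frac12\mathbb E\|V\|^2$ and $\iota(V,Z)=O\big(\sqrt{d\,\mathbb E\|V\|_1}\big)$.*

*Proof.* See Appendix C. ∎

We also use that $\iota$ is lower semicontinuous under almost sure convergence of its arguments. This follows from weak lower semicontinuity of mutual information and Fatou's lemma.

Let $A$ be a set of UEs, $m>0$, and $J\subset(0,\infty)$ a bounded interval. For each $j\in A$, take an independent Poisson process on $J$ with intensity $m\,\mathrm ds/s$. Attach to each point $s$ a fresh copy $S_j^{(s)}$ of $S_j$, and set
$$\Gamma(A,m,J)=\sum_{j\in A}\sum_s s\,S_j^{(s)}.$$
The side information of $\Gamma$ consists of the points and the side information of the copies. The series converges because $\mathbb E\sum_s s\le m\sup J$. By Lemma 1(b), Campbell's formula and lower semicontinuity,
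$$\iota(\Gamma(A,m,J),W)\le m\sum_{j\in A}\int_J\iota(sS_j,W)\,\frac{\mathrm ds}s.\tag{4}$$

**Lemma 2.** *Write $\Gamma_\ell=\Gamma(A,m,(0,\ell])$ and $\delta_j=\iota(S_j,\Gamma_1)$.*

- *(a) $\iota(\Gamma(A,m,(\ell,\ell']),\Gamma_\ell)\le d\log(\ell'/\ell)$.*
- *(b) $\iota(sS_j,\Gamma_\ell)\le\delta_j$ for $0\le s\le\ell$, and $\sum_{j\in A}\delta_j\le d/m$.*

*Proof.* See Appendix C. ∎

Part (a) is related to the shifting of identically distributed interferers in [9]. Here the identical copies are artificial, so the actual codes may all differ.

Partition the network into nested squares of side $\min\{2^k,L\}$, for $k\ge0$. Let $Q_k(b)$ be the square containing $b$, and let $|Q_k|$ be its number of cells. We identify a square with its set of UEs when convenient. Put
$$\omega=2^{a-1/4},\qquad\ell_k=\omega^{-k},\qquad\nu_k=2^{k/2},\qquad m_k=\nu_k/|Q_k|.$$
At BS $b$, define independent noises and their tail sums by
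$$\Lambda_k=\Gamma(Q_k(b),m_k,(0,\ell_k]),\qquad\Xi_k=\sum_{l\ge k}\Lambda_l.$$

For any integer $q\ge1$, $\Lambda_l$ is a sum of $q$ independent copies of $\Lambda_{l,q}=\Gamma(Q_l(b),m_l/q,(0,\ell_l])$. Let $\Delta_{l,q}(c)=\sum_{j\in\mathcal K_c}\delta_j$, where $\delta_j$ is computed with $A=Q_l(c)$ and $m=m_l/q$. Lemma 2(b) gives $\langle\Delta_{l,q}\rangle\le qd/\nu_l$, and hence
$$\Big\langle\sum_{c\in Q_k(b)}\Delta_{l,q}(c)\Big\rangle\le\frac{|Q_k|\,qd}{\nu_l}.\tag{5}$$

### C. The Two Main Estimates

The first estimate says that the true interference conceals the artificial noise, whatever the codes are.

**Lemma 3.** *There is $k_0=k_0(a,\kappa)\ge1$ such that, for all $k\ge k_0$,*
$$\langle\iota(\Xi_k,W_b+Z)\rangle=O\big(d\,2^{-k/(32a)}\big).$$

*Proof.* See Appendix D. ∎

The second says that a signal with few parameters carries little information through this noise.

**Lemma 4.** *Suppose that $p_b\le d$ for all $b$, and let $t_k=\kappa\omega^k$. For all $k\ge1$,*
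$$\langle\iota(V_b,\Xi_k+Z)\rangle\le O\big(d\,2^{-k/48}\big)+p\log\big(32e\,t_k^4d/p\big).$$

*Proof.* See Appendix E. ∎

*Proof of Proposition 3.* We may replace $p_b$ by $\min\{p_b,d\}$, since the identity map has degree one. The function $x\log(1+d/x)$ is increasing, so it suffices to treat the case $p_b\le d$ for all $b$. By Lemma 1(c) and (a),
$$\iota(V_b,W_b+Z)\le\iota(\Xi_k,W_b+Z)+\iota(V_b,\Xi_k+Z).$$
Take $k=k_0+\lceil48a\log_2(d/p)\rceil$. The error terms in Lemmas 3 and 4 are then $O(p)$, and $\log t_k=O(\log(1+d/p))$. ∎

## V. Conclusions

We have shown that the sum capacity per cell of a large massive MIMO uplink with i.i.d. Rayleigh fading is of order $K\log(1+\min\{M,T\}/K)$. The ceiling first observed for pilot-based receivers therefore holds for every code. Coordinated scheduling, blind processing, interference decoding and alignment can improve on pilot reuse with MRC by at most a constant factor, with or without a D2D underlay.

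Unbounded gains in $M$ require a departure from this model, such as the spatial correlation of [5] or the cooperation of [4]. The exact constant remains open, as do the corresponding laws for the downlink and for networks with feedback.

## Appendix

### A. Proof of Proposition 1

Add empty cells until the side of the network is a power of two, choosing the new gains to satisfy (1). This changes averages over cells by a factor of at most four. By Fano's inequality, it suffices to bound $\langle I(\mathsf m_b;\mathbf Y_b)\rangle/(nT)$ uniformly in $n$, where $\mathsf m_b$ denotes the messages of cell $b$. We use $p_b=2Tn|\mathcal K_b|$ in both steps.

*Step 1: the bound in $M$.* Reveal the fading to each BS. Take
$$S_j=\sqrt2\,(\mathbf h_j[t]\mathbf x_j[t]^{\mathsf T})_{t\le n},\qquad H_j=(\mathbf h_j[t])_{t\le n}.$$
The law of this pair is the same at every BS. Here $d=2MTn$, $g_{bj}=\sqrt{\beta_{bj}}$ and $a=\alpha/2$. Given the fading, $V_b$ is linear in the codewords of cell $b$.

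If UE $j$ has average power $P_j$, then $\mathbb E\|S_j\|_1\le d\sqrt{P_j}$. Thus $\sum_j\mathbb E\|S_j\|_1\le dL^2\sqrt{KP}\le dL^{2+1/8}$. Proposition 3 gives $C_L=O(K\log(1+M/K))$.

*Step 2: the bound in $T$.* Given all codewords, the $M$ rows of $\mathbf Y_b[t]$ are i.i.d. $\mathcal{CN}(0,\mathbf G[t])$, where
$$\mathbf G[t]=\mathbf I+\sum_j\beta_{bj}\mathbf x_j[t]\mathbf x_j[t]^*.$$
Identify Hermitian matrices with $\mathbb R^{T^2}$ through a Frobenius-orthonormal basis. Let $\tilde{\mathbf G}=\mathbf G+\sigma Z$ with $\sigma^2=1/(MT^2)$. Then
$$I(\mathsf m_b;\mathbf Y_b)\le I(\mathsf m_b;\tilde{\mathbf G})+I(\mathbf G;\mathbf Y_b\mid\tilde{\mathbf G}).\tag{6}$$

Let $\hat{\mathbf G}[t]$ be the Frobenius projection of $\tilde{\mathbf G}[t]$ onto the convex set of matrices $\succeq\mathbf I$. Then $\mathbb E\|\mathbf G[t]-\hat{\mathbf G}[t]\|_F^2\le\sigma^2T^2$. For $\mathbf G,\hat{\mathbf G}\succeq\mathbf I$, the inequality $\lambda-1-\log\lambda\le\lambda+\lambda^{-1}-2$ gives
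$$D_{\rm KL}\big(\mathcal{CN}(0,\mathbf G)\,\|\,\mathcal{CN}(0,\hat{\mathbf G})\big)\le\operatorname{tr}\big(\hat{\mathbf G}^{-1}(\mathbf G-\hat{\mathbf G})\mathbf G^{-1}(\mathbf G-\hat{\mathbf G})\big)\le\|\mathbf G-\hat{\mathbf G}\|_F^2.$$
Using independent $\mathcal{CN}(0,\hat{\mathbf G}[t])$ rows as an auxiliary output law, the last term in (6) is at most $nM\sigma^2T^2=n$. We need this term only for nonempty cells, whose fraction is at most $\min\{1,K\}$.

For the first term in (6), take $S_j=\sigma^{-1}(\mathbf x_j[t]\mathbf x_j[t]^*)_{t\le n}$ with no side information. Now $d=T^2n$, $g_{bj}=\beta_{bj}$ and $a=\alpha$, and $V_b$ is quadratic in the codewords. Since $\|\mathbf x\mathbf x^*\|_1\le T\|\mathbf x\|^2$, we have $\sum_j\mathbb E\|S_j\|_1\le dL^2PT\sqrt M\le dL^{2+1/8}$. Proposition 3 gives
$$C_L=O(K\log(1+T/K))+O(\min\{1,K\})=O(K\log(1+T/K)).$$
The smaller of the two bounds is (3). ∎

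### B. Proof of Proposition 2

Let $\tau=\lfloor T/2\rfloor$, $K'=\min\{K,M,\tau\}$ and $r=\lfloor\sqrt{\tau/K'}\rfloor$. Activate $K'$ UEs, each with power $1/K'$, in every cell that has at least $K$ UEs. Use $r^2K'\le\tau$ orthogonal pilots of length $\tau$, with the same pilots in cells whose indices agree modulo $r$.

Fix UE $j$ in cell $b$, and let $\mathcal P$ be the set of UEs sharing its pilot. Correlation with the pilot gives
$$\hat{\mathbf h}=\sum_{i\in\mathcal P}\sqrt{\beta_{bi}}\,\mathbf h_{bi}+\sqrt{K'/\tau}\,\mathbf z.$$
For i.i.d. data symbols $u_i\sim\mathcal{CN}(0,1)$, the MRC output $w=\hat{\mathbf h}^*\mathbf y$ satisfies
$$\mathbb E[w\bar u_j]=\frac{M\beta_{bj}}{\sqrt{K'}},\qquad\mathbb E|w|^2=\frac{M^2}{K'}\sum_{i\in\mathcal P}\beta_{bi}^2+MA_1A_2.$$
Here $A_1=\sum_{i\in\mathcal P}\beta_{bi}+K'/\tau$ and $A_2=1+\sum_{i\text{ active}}\beta_{bi}/K'$. Both are $O(1)$ because $\alpha>2$.

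The linear estimation bound on mutual information gives $I(u_j;w)\ge\log(1+\mathrm{SINR})$, where
$$\mathrm{SINR}=\frac{\beta_{bj}^2}{\sum_{i\in\mathcal P\setminus\{j\}}\beta_{bi}^2+K'A_1A_2/M}.$$
The sum in the denominator is $O(r^{-2\alpha})=O(K'/\tau)$. The SINR is therefore at least a constant times $\min\{M,\tau\}/K'$. At least half of the symbols carry data, so the cell attains a constant times $K'\log(1+\min\{M,\tau\}/K')$.

If $K'=K$, this proves the claim because $\tau\ge T/3$. Otherwise $K'\ge\min\{M,T\}/3$, and the claim follows from $K\log(1+x/K)\le x$. ∎

### C. Proofs of Lemmas 1 and 2

*Lemma 1.* Part (a) is data processing, and (b) is the chain rule for $I(V,V';V+V'+W)$. For (c), bound $\iota(V,W)$ by $\iota(W'+V,W)$ and apply (b). For (d), give the receiver $V+W$ and $V'+W'$ separately; these are outputs of parallel channels.

The first bound in (e) is the Gaussian capacity bound. For the second, let $V$ be scalar with $\mathbb E|V|=u$, and reveal its nearest integer $R$. Since $\mathbb E|R|\le2u$, we have $H(R)=O(\sqrt u)$. Also $\mathbb E(V-R)^2\le\min\{u,1\}\le\sqrt u$. Hence $\iota(V,Z)=O(\sqrt u)$. Sum over coordinates and apply the Cauchy–Schwarz inequality. ∎

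*Lemma 2.* The intensity $\mathrm ds/s$ is scale invariant, so $\Gamma_{\ell'}$ has the law of $(\ell'/\ell)\Gamma_\ell$. Let $h$ denote differential entropy given the side information. For $\sigma>0$,
$$h(\Gamma_{\ell'}+\sigma Z)=d\log\frac{\ell'}\ell+h\Big(\Gamma_\ell+\frac{\ell}{\ell'}\sigma Z\Big)\le d\log\frac{\ell'}\ell+h(\Gamma_\ell+\sigma Z).$$
These entropies are finite because the first moments are finite. This proves (a) with $\sigma Z$ added to $\Gamma_\ell$. Now let $\sigma\to0$ and use lower semicontinuity.

By scaling, $\iota(sS_j,\Gamma_\ell)=\iota(S_j,\Gamma_{\ell/s})$. By Lemma 1(a), this is at most $\delta_j$ for $s\le\ell$ and at least $\delta_j$ for $s\ge\ell$.

Apply (a) with $\ell=1$ and $\ell'=e^\epsilon$. With probability $m\epsilon e^{-m\epsilon|A|}$, the interval $(1,e^\epsilon]$ contains exactly one point and that point belongs to UE $j$. Therefore $m\epsilon e^{-m\epsilon|A|}\sum_j\delta_j\le d\epsilon$. Let $\epsilon\to0$. ∎

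### D. Proof of Lemma 3

Write $L=2^{k^*}$ and $\eta=1/(8a)$. We add the noises starting from the weakest.

*Step 1: the noises below the thermal noise.* We have $\ell_l\nu_l\le2^{-l/4}$. For $k>k^*$, the first assumption of Proposition 3 gives
$$\langle\mathbb E\|\Xi_k\|_1\rangle\le dL^{1/8}\sum_{l\ge k}\ell_l\nu_l=O(d\,2^{-k/8}).$$
By Lemma 1(e) and Jensen's inequality, $\langle\iota(\Xi_k,Z)\rangle=O(d\,2^{-k/16})$. This proves the lemma for $k>k^*$. By Lemma 1(a) and (b), it remains to prove that, for $k_0\le k\le k^*$,
$$\langle\iota(\Lambda_k,W_b+\Xi_{k+1})\rangle=O\big(d\,k^2\,2^{-\eta k/2}\big).\tag{7}$$
Indeed, the sum of these bounds from $k$ onward is $O(d\,2^{-\eta k/4})$.

Let $k'=\lceil(1+\eta)k\rceil$, so that $k<k'<5k$. Call a cell $c\in Q_k(b)$ *far* if $D(b,c)\ge2^{(1-\eta)k}$, and *near* otherwise. Cell $b$ is near. Let $F$ be the set of UEs in far cells. Since $(a-\frac14)(1+\eta)=a-\frac18-\frac\eta4$, for sufficiently large $k_0$ we have
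$$\kappa^{-1}2^{-ak}\le g_{bj}\le\kappa2^{-(a-1/8)k}\le\ell_{k'},\qquad j\in F.\tag{8}$$

Split $\Lambda_k$ into three independent parts. The part $\Lambda^{\rm low}$ contains the points $s\le\ell_{k'}$. The parts $\Lambda^{\rm far}$ and $\Lambda^{\rm near}$ contain the remaining points of the far and near cells. By Lemma 1,
$$\iota(\Lambda_k,W_b+\Xi_{k+1})\le\iota(\Lambda^{\rm low},\Xi_{k+1})+\iota(\Lambda^{\rm far},W_b+\Xi_{k+1})+\iota(\Lambda^{\rm near},\Lambda^{\rm low}+\Lambda^{\rm far}).$$

*Step 2: the low part.* For a point $s\in(\ell_{l+1},\ell_l]$ with $l\ge k'$, keep only $\Lambda_l$ in $\Xi_{k+1}$. By (4) and Lemma 2(b),
$$\iota(\Lambda^{\rm low},\Xi_{k+1})\le m_k\log\omega\sum_{l\ge k'}\sum_{c\in Q_k(b)}\Delta_{l,1}(c).$$
By (5), the average is $O(d\nu_k/\nu_{k'})=O(d\,2^{-\eta k/2})$.

*Step 3: the near part.* Fix a square $Q$ of side $2^k$ and order its cells. Let $\Lambda^c$ contain the points $s\in(\ell_{k'},\ell_k]$ of cell $c$, and put
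$$\varphi(c)=\iota\Big(\Lambda^c,\ \Lambda^{\rm low}+\sum_{c'<c}\Lambda^{c'}\Big).$$
These numbers are the same for all $b\in Q$. By Lemmas 1(b) and 2(a), $\sum_c\varphi(c)\le d\log(\ell_k/\ell_{k'})=O(dk)$.

Adding the near cells in order and using Lemma 1(a), we get
$$\iota(\Lambda^{\rm near},\Lambda^{\rm low}+\Lambda^{\rm far})\le\sum_{c\text{ near }b}\varphi(c).$$
Each cell is near at most $4\cdot4^{(1-\eta)k}$ of the $4^k$ BSs in $Q$. The average is therefore $O(dk\,2^{-2\eta k})$.

*Step 4: the far part.* This step uses the true interference. Let $q=\lceil\kappa2^{k/4}\rceil$. Assign the UEs of $F$ independently and uniformly to $q$ groups, and include the assignment in the side information. Let $W^{(i)}$ be the interference from group $i$, and let $W_F=\sum_iW^{(i)}$. Split $\Lambda_{5k}$ into independent copies $\Lambda^{(1)},\dots,\Lambda^{(q)}$ of $\Lambda_{5k,q}$.

Let $S_j'$ be a fresh copy of $S_j$, with $j\in F$. By (8), every $s\le\ell_k$ can be written as $s=ug_{bj}+\epsilon$, with an integer $0\le u\le q$ and $0\le\epsilon\le\ell_{k'}$. Apply Lemma 1(d), pairing $\epsilon S_j'$ with $\Lambda_{k'}$ and each of the $u$ terms $g_{bj}S_j'$ with a different $W^{(i)}+\Lambda^{(i)}$. This gives
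$$\iota(sS_j',W_b+\Xi_{k+1})\le\iota(\epsilon S_j',\Lambda_{k'})+q\,\iota(g_{bj}S_j',W^{(1)}+\Lambda^{(1)}).\tag{9}$$

Let $W^{(1)}_{-j}$ be $W^{(1)}$ with the term of UE $j$ removed, if present. It is independent of the event that $j$ is in group 1, which has probability $1/q$. Hence
$$\sum_{j\in F}\iota(g_{bj}S_j',W^{(1)}+\Lambda^{(1)})\le\sum_{j\in F}\iota(g_{bj}S_j,W^{(1)}_{-j}+\Lambda^{(1)})\le q\,\iota(W_F,\Lambda^{(1)}).\tag{10}$$
For the last inequality, fix the assignment. By Lemma 1(a) and (b), the terms with $j$ in group 1 sum to at most $\iota(W^{(1)},\Lambda^{(1)})\le\iota(W_F,\Lambda^{(1)})$.

To bound the right side of (10), use Lemma 1(c) to extend the interval of $\Lambda^{(1)}$ from $(0,\ell_{5k}]$ to $(0,\ell_{k'}]$. Then Lemma 2 and (8) give
$$\iota(W_F,\Lambda^{(1)})\le d\log\frac{\ell_{k'}}{\ell_{5k}}+\sum_{c\in Q_k(b)}\Delta_{5k,q}(c).$$
By (5), the average is at most $O(dk)+4^kqd/\nu_{5k}=O(dk)$.

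The first terms in (9) sum over $j\in F$ to at most $\sum_{c\in Q_k(b)}\Delta_{k',1}(c)$. Combining (4), (5), (9) and (10),
$$\langle\iota(\Lambda^{\rm far},W_b+\Xi_{k+1})\rangle\le m_k\log\frac{\ell_k}{\ell_{k'}}\Big(\frac{4^kd}{\nu_{k'}}+O(q^2dk)\Big)=O\big(dk\,2^{-\eta k/2}+dk^22^{-k}\big).$$
Steps 2–4 prove (7). ∎

### E. Proof of Lemma 4

We first approximate a Gaussian vector by a combination of dependent copies of a given vector. The averaging is in the spirit of Maurey's empirical method [13]. Representations in the opposite direction, of subgaussian vectors as sums of Gaussians, appear in [14].

**Lemma 5.** *Let $V\in\mathbb R^d$ have finite support, let $\mathcal M=\mathbb E\operatorname{Cov}(V\mid V+Z)$, and let $q\ge1$ be an integer. There exist a standard Gaussian vector $G$ and copies $V_1,\dots,V_q,V_1',\dots,V_q'$ of $V$ such that $G,V_1,\dots,V_q$ are independent and*
$$\mathcal MG+q^{-3/4}\sum_iV_i=q^{-3/4}\sum_iV_i'-\mathbf e,\qquad\mathbb E\|\mathbf e\|^2\le4dq^{-1/2}.$$

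*Proof.* Let $\rho=q^{-1/4}$ and $Z_i=\rho G+\sqrt{1-\rho^2}\,G_i$, with independent standard Gaussian $G_i$. Draw each $V_i'$ independently from the posterior law of $V$ given $V+Z=V_i+Z_i$. Then $V_i'$ has the law of $V$.

The difference $D_i=V_i'-V_i$ has mean zero, and $\mathbb E\|D_i\|^2=2\operatorname{tr}\mathcal M\le2d$. The estimation error is orthogonal to functions of $V_i+Z_i$, so $\mathbb E[D_iZ_i^{\mathsf T}]=\mathcal M$.

The Hermite expansion of $\mathbb E[D_i\mid Z_i]$ thus has no constant term and has linear term $\mathcal MZ_i$. Conditioning on $G$ multiplies the component of degree $r$ by $\rho^r$. Therefore $\mathbb E[D_i\mid G]$ differs from $\rho\mathcal MG$ by a vector of mean square at most $2d\rho^4$. Given $G$, the $D_i$ are i.i.d., so
$$\mathbb E\Big\|\frac1q\sum_iD_i-\rho\mathcal MG\Big\|^2\le2d\Big(\rho^4+\frac1q\Big)=\frac{4d}q.$$
Dividing by $\rho^2$ completes the proof. ∎

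Now fix $b$ and the side information of $\mathcal K_b$, and write $V=V_b$. Let $Z_\Sigma\sim\mathcal N(0,\Sigma)$, and put
$$q_l=\lceil2^{l/8}\rceil,\qquad\theta_l=q_l^{-1/6},\qquad f_l(\Sigma)=\iota(V,t_lZ_\Sigma).$$

*Step 1: choosing a Gaussian noise.* Fix $l_1>k$ and set $\Sigma_{l_1}=\mathbf I$. For $l=l_1-1,\dots,k$, let $\Sigma_l$ minimize
$$f_l(\Sigma)+\frac{\theta_l}2\log\det\Sigma\qquad\text{over}\qquad\Sigma_{l+1}\preceq\Sigma\preceq\omega^2\Sigma_{l+1}.$$
Compare $\Sigma_l$ with $\omega^2\Sigma_{l+1}$, noting that $f_l(\omega^2\Sigma)=f_{l+1}(\Sigma)$ and $\det\Sigma_l\ge\det\Sigma_{l+1}$. We get $f_l(\Sigma_l)\le f_{l+1}(\Sigma_{l+1})+\theta_ld\log\omega$. Hence
$$f_k(\Sigma_k)\le f_{l_1}(\mathbf I)+O(d\,2^{-k/48}).\tag{11}$$

*Step 2: the optimality condition.* Fix $l$, and write $\theta=\theta_l$ and $q=q_l$. Change coordinates by $\Sigma_l^{-1/2}$, and put
$$\tilde V=\Sigma_l^{-1/2}V/t_l,\qquad\Theta=\Sigma_l^{-1/2}\Sigma_{l+1}\Sigma_l^{-1/2},\qquad\mathcal M=\mathbb E\operatorname{Cov}(\tilde V\mid\tilde V+Z).$$
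Then $\omega^{-2}\mathbf I\preceq\Theta\preceq\mathbf I$. We claim that
$$\mathbf I-\Theta\preceq\theta^{-2}\mathcal M^2.\tag{12}$$

The gradient of $I(\tilde V;\tilde V+Z_X)$ with respect to the noise covariance $X$, at $X=\mathbf I$, is $-\mathcal M/2$ [15]. The objective therefore has gradient $(\theta\mathbf I-\mathcal M)/2$ at its minimizer $X=\mathbf I$.

The feasible matrices are $\Theta+(\omega^2-1)\Theta^{1/2}R\,\Theta^{1/2}$ with $0\preceq R\preceq\mathbf I$. The minimizer corresponds to $R_0=(\Theta^{-1}-\mathbf I)/(\omega^2-1)$. By first-order optimality, $R_0$ minimizes $\operatorname{tr}(BR)$ over this set, where $B=\Theta^{1/2}(\theta\mathbf I-\mathcal M)\Theta^{1/2}$.

Any such minimizer is the identity on the negative spectral subspace of $B$ and vanishes on the positive one. So the range $E$ of $R_0$ is invariant under $B$, and $B\preceq0$ on $E$. But $E$ is also the range of $\mathbf I-\Theta$, and is invariant under $\Theta$. It follows that $\mathcal M$ preserves $E$ and that $\mathcal M\succeq\theta\mathbf I$ on $E$. This proves (12).

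*Step 3: the cost of the Gaussian noise.* Let $\tilde\Lambda_l=\Sigma_l^{-1/2}\Lambda_l$. By (12) and Lemma 1(a) and (b),
$$\iota(Z_{\Sigma_l-\Sigma_{l+1}},\ \Xi_k+Z_{\Sigma_{l+1}})\le\iota(\theta^{-1}\mathcal MG,\ \tilde\Lambda_l+Z/\omega).$$
Apply Lemma 5 to $\tilde V$. Adding the independent vector $\theta^{-1}q^{-3/4}\sum_i\tilde V_i$ to the first argument can only increase $\iota$. That argument then equals $\theta^{-1}q^{-3/4}\sum_i\tilde V_i'-\theta^{-1}\mathbf e$.

Use Lemma 1(d), pairing each $\tilde V_i'$ with one of $q$ independent parts of $\tilde\Lambda_l$ and pairing $\mathbf e$ with $Z/\omega$. With Lemma 1(e), this gives
$$\iota(Z_{\Sigma_l-\Sigma_{l+1}},\ \Xi_k+Z_{\Sigma_{l+1}})\le q_l\,\iota(s_lV,\Lambda_{l,q_l})+2\omega^2\theta_ld,\tag{13}$$
where $s_l=q_l^{-7/12}/t_l\le\ell_l/\kappa$.

*Step 4: counting the resolvable signals.* We use Warren's theorem [16] in the form given in [17]. If $N_0\ge p_b$, then $N_0$ real polynomials of degree at most two in $p_b$ variables realize at most $(16eN_0/p_b)^{p_b}$ sign vectors in $\{-,0,+\}^{N_0}$. We may assume $p_b\ge1$, since otherwise $V$ is constant.

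Let $t=t_k$, $V^\circ=\Sigma_k^{-1/2}V$ and $U=V^\circ+tZ'$, where $Z'$ is another independent standard Gaussian vector. Then $I(V;U)=f_k(\Sigma_k)$. Round each coordinate of $V^\circ-U$ to the nearest point of $t^{-1}\mathbb Z\cap[-t^3,t^3]$, and call the resulting vector $R$.

Given $U$, the vector $R$ is determined by the signs of at most $2t^4d$ polynomials of degree at most two in the $p_b$ parameters. Thus
$$H(R\mid U)\le p_b\log(32et^4d/p_b).$$
The rounding error in coordinate $i$ is at most $t^{-1}+(t|Z_i'|-t^3)_+$. Since $(x-y)_+^2\le x^4/y^2$ for $x\ge0$ and $y>0$, its mean square is at most $8/t^2$. Revealing $U$ and $R$ and applying Lemma 1(e) to the rounding error, we obtain
$$\iota(V,Z_{\Sigma_k})\le f_k(\Sigma_k)+p_b\log(32et_k^4d/p_b)+4d/t_k^2.\tag{14}$$

*Step 5: combining the bounds.* By Lemma 1(a)–(c),
$$\iota(V,\Xi_k+Z)\le\sum_{l=k}^{l_1-1}\iota(Z_{\Sigma_l-\Sigma_{l+1}},\ \Xi_k+Z_{\Sigma_{l+1}})+\iota(V,Z_{\Sigma_k}).$$
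Insert (11), (13) and (14), and let $l_1\to\infty$. Since $f_{l_1}(\mathbf I)\to0$, we find
$$\iota(V,\Xi_k+Z)\le\sum_{l\ge k}q_l\,\iota(s_lV,\Lambda_{l,q_l})+O(d\,2^{-k/48})+p_b\log(32et_k^4d/p_b).$$

The matrices $\Sigma_l$ no longer appear, so we may average over the side information of $\mathcal K_b$. For $j\in\mathcal K_b$ we have $s_lg_{bj}\le\ell_l$. Lemmas 1(b) and 2(b) then give $\iota(s_lV_b,\Lambda_{l,q_l})\le\Delta_{l,q_l}(b)$. Averaged over $b$, the sum is at most
$$\sum_{l\ge k}q_l^2d/\nu_l=O(d\,2^{-k/4}).$$
The last term is concave in $p_b$, so Jensen's inequality completes the proof. ∎
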